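\documentclass[twocolumn,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Unbounded luminosity in the high-energy encounter of two black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the gravitational-wave light curve of two equal-mass, nonrotating
black holes that scatter through a small angle $\theta$ at Lorentz factor
$\gamma\gg1/\theta$. Each hole emits a flash along its outgoing direction. At
leading order in perturbation theory the center-of-mass luminosity peaks at
$\kappa\gamma\theta^3c^5/G$, where $\kappa>1/400$ is a pure number. Power
counting shows that the expansion parameter is $\theta^2$, up to logarithms of
$\gamma$, however large the luminosity becomes. Two black holes can therefore
exceed by any factor both the values $10^{-2}$--$10^{-1}c^5/G$ inferred from
simulations and the conjectured Dyson limit $c^5/G$. For head-on collisions,
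the energy radiated near the axis approaches its limit as $1/\gamma$, more
slowly than the formula used to extrapolate simulations.
\end{abstract}

\maketitle

\noindent{\bf{\em I. Introduction.}}
How much power can two black holes (BHs) radiate? General relativity has a
natural unit of luminosity, $c^5/G\simeq3.6\times10^{59}\,{\rm erg\,s^{-1}}$,
and a conjecture named after Dyson holds that no physical process exceeds it
\cite{dyson}. The usual argument is that a brighter pulse would lie inside its
own Schwarzschild radius. High-energy BH encounters are a clean test, because
they involve no matter and their kinetic energy can be raised at will.

Sperhake {\em et al.} \cite{sperhake08} simulated head-on collisions up to
$\gamma\approx3$ in the center-of-mass (CM) frame. Extrapolating to infinite
boost, they found that $14\pm3\%$ of the energy is radiated, with a peak
luminosity of order $10^{-2}c^5/G$. The fraction was later refined to
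$13\pm1\%$ \cite{healy}. Both values rely on a fit based on Smarr's
zero-frequency limit (ZFL) \cite{smarr}. Grazing encounters can radiate over
$65\%$ \cite{zhu}, and their extrapolated luminosity is $\gtrsim0.1\,c^5/G$
\cite{sperhake09}. Simulations of critical collapse reach about $0.2\,c^5/G$
\cite{cardoso}. Some special exact solutions have unbounded luminosity
\cite{cardoso,jowsey}, but we know of no two-body process that has been shown
to pass the Dyson value.

Analytic work began with D'Eath \cite{death} and Kov\'acs and Thorne
\cite{kovacs}. The closest precursor of our calculation is due to Gruzinov and
Veneziano \cite{gv}. They obtained the radiation from two massless particles by
propagating the field of one through the shock wave of the other, and found a
spectrum $d\omega/\omega$. They cut it off where the power reaches $c^5/G$,
which they took to be the limit of their approximation. Reference \cite{cccv}
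likewise used the Dyson bound to argue that the spectrum must soften there.

This {\em Letter} argues that perturbation theory remains valid beyond that
point, and calculates what happens. Let each hole have rest mass $m$ and CM
energy $\mu=\gamma m$, and let $M=2\mu$. For impact parameter $b\gg M$ the
deflection angle is $\theta=4M/b$. When $\gamma\theta\gg1$ the holes emit two
flashes with combined peak luminosity
\begin{equation}
L_{\rm peak}\simeq\kappa\,\gamma\theta^3\,\frac{c^5}{G},
\qquad \frac1{400}<\kappa<\infty .
\label{main}
\end{equation}
Here $\simeq$ denotes the leading term as
\begin{equation}
\gamma\to\infty,\qquad \theta=\gamma^{-a},\qquad 0<a<1 .
\label{limit}
\end{equation}
For $a<1/3$ the luminosity diverges as $\gamma^{1-3a}$.

First-order waveforms on plane-wave and shock backgrounds are available in
several forms \cite{gv,adamo,fursaev,rosi,plefka}. Reference \cite{plefka}
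treats a massive body struck by a massless one, as we do. We derive the
waveform only to keep the argument complete. The new results are the light
curve and its peak, the argument that they hold above the Dyson value, and a
finite-boost correction for head-on collisions. Section II contains the
waveform and the error estimates, Sec.~III the results, and Sec.~IV a summary
of what remains open. From now on $G=c=1$.

\medskip
\noindent{\bf{\em II. Setup and Analysis Tools.}}
Let $U=t+z$ and $V=t-z$. The transverse position $\bm x=(x_1,x_2)$ has polar
coordinates $(\rho,\phi)$. Hole 2 moves toward $-z$ at $\bm x=\bm b=(b,0)$,
and we represent it by the Aichelburg-Sexl metric \cite{as}
\begin{equation}
\begin{split}
ds^2&=-dU\,dV+d\bm x^2+f(\bm x)\,\delta(U)\,dU^2,\\
f&=-8\mu\ln\bigl(|\bm x-\bm b|/b\bigr).
\end{split}
\label{metric}
\end{equation}
Hole 1 comes in along $\bm x=0$ with four-velocity component $2\gamma$ in the
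$U$ direction. At the shock it is deflected by
$\bm\theta=\nabla f(0)=(\theta,0)$. We treat its field as a linear
perturbation and keep (\ref{metric}) to all orders.

The radiation is determined by the gauge-invariant curvature component
\begin{equation*}
\Psi=-\bigl(\delta R_{V1V1}-\delta R_{V2V2}+2i\,\delta R_{V1V2}\bigr).
\end{equation*}
For a free wave, $\Psi=\partial_V^2h$ with $h=h_++ih_\times$. To find the
equation for $\Psi$, linearize the identity
$\Box\,{\rm Riem}+{\rm Riem}*{\rm Riem}=\nabla\nabla\,{\rm Ric}$ and take its
$ViVj$ component. In the background, $\partial_V$ is covariantly constant,
$\nabla\partial_i\propto\partial_V$, and the only curvature components are
$R_{UiUj}$ and $R_{UU}$.

A term therefore vanishes if a background Riemann tensor carries a free index
$V$, or if a background Ricci tensor carries any free index. The only coupling
left is $\delta R_{VeVf}R_i{}^e{}_j{}^f$. It requires $e=f=V$ and vanishes by
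antisymmetry, as do the connection terms in $\Box\,\delta R_{ViVj}$. The
recoil of hole 2 gives no source, since its first-order stress tensor always
has a lower index $U$. Hence
\begin{equation}
\bigl[-4\partial_U\partial_V-4f\delta(U)\partial_V^2+\nabla^2\bigr]\Psi=\Sigma,
\label{wave}
\end{equation}
where $\Sigma$ is supported on the worldline of hole 1. It involves only $V$
and transverse derivatives of $T_{VV}$, $T_{Vi}$ and $T_{ij}$, so it contains
no $\delta(U)$. Integration across the shock gives the familiar shift
\cite{dray}
\begin{equation*}
\Psi(0^+,V,\bm x)=\Psi(0^-,V-f,\bm x).
\end{equation*}

Ahead of the shock the perturbation is a boosted Coulomb field. On $U=0$ it
has $h_{VV}=4m\gamma^2(\rho^2+\gamma^2V^2)^{-1/2}$, and
$\Psi=\frac12(\partial_1+i\partial_2)^2h_{VV}$ equals
\begin{equation}
\Psi_C(V,\bm x)=\frac{6m\gamma^2\rho^2e^{2i\phi}}{(\rho^2+\gamma^2V^2)^{5/2}} .
\label{coulomb}
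\end{equation}
With $\chi(s)=s^2K_2(s)/2$, so that $\chi(0)=1$, its Fourier transform is
\begin{equation}
\int dV\,e^{ikV}\Psi_C=\frac{8\mu\,e^{2i\phi}}{\rho^2}\,
\chi\!\left(\frac{|k|\rho}{\gamma}\right).
\label{coulombk}
\end{equation}
Behind the shock, the Coulomb field of the deflected hole is
$\Psi_C(V-\bm\theta\cdot\bm x,\bm x)$. The remainder is a free wave in flat
space, with data
\begin{equation*}
\psi(V,\bm x)=\Psi_C(V-f,\bm x)-\Psi_C(V-\bm\theta\cdot\bm x,\bm x).
\end{equation*}

By (\ref{wave}), a component $\psi_k(\bm x)e^{-ikV}$ evolves into
\begin{equation*}
\frac{k\,e^{-ikV}}{i\pi U}\int d^2x\;e^{ik|\bm X-\bm x|^2/U}\psi_k(\bm x)
\end{equation*}
at transverse position $\bm X$. Let $r\to\infty$ at fixed $u=t-r$ and polar
angle $\vartheta$. Then $2\bm X/U\to\bm w$, where $w=2\tan(\vartheta/2)$. With
$D=1+w^2/4$, we also have $U/r\to2/D$, $V-X^2/U\to Du$ and
$\partial_V\to D^{-1}\partial_u$. The news $N=\partial_u(rh)$ and the flux are
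therefore
\begin{equation}
N=\frac{D^2}{2\pi}\!\int\! d^2x\,\psi(Du+\bm w\!\cdot\!\bm x,\bm x),
\quad \frac{dE}{du\,d\Omega}=\frac{|N|^2}{16\pi}.
\label{news}
\end{equation}
We need only small angles, where $D\simeq1$.

Near hole 1 the shock profile is
\begin{equation}
f=\bm\theta\cdot\bm x+\frac{\theta}{2b}(x_1^2-x_2^2)+O(\theta\rho^3/b^2).
\label{taylor}
\end{equation}
The quadratic term shifts the Coulomb field by its own thickness $\rho/\gamma$
when $\rho$ is of order
\begin{equation}
\ell=\frac{b}{\gamma\theta}=\frac{8m}{\theta^2},\qquad m\ll\ell\ll b .
\label{ell}
\end{equation}
Put $\bm\xi=\bm x/\ell$, $\tau=\gamma u/\ell$,
$\bm q=\gamma(\bm w-\bm\theta)$ and $Q=(\xi_1^2-\xi_2^2)/2$.
Equations (\ref{coulombk})--(\ref{taylor}) give
\begin{equation}
N\simeq\tfrac18\gamma^2\theta^2F(\tau,\bm q).
\label{scaling}
\end{equation}
The function $F$ contains no parameters. Its transform
$\hat F=\int d\tau\,e^{ik\tau}F$ is
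\begin{equation}
\hat F=\frac4\pi\int\frac{d^2\xi}{\xi^2}\,e^{2i\phi}\chi(|k|\xi)\,
e^{-ik\bm q\cdot\bm\xi}\bigl(e^{ikQ}-1\bigr).
\label{F}
\end{equation}

Three approximations lead to (\ref{scaling}). The first replaces hole 2 by a
shock. The thickness $b/\gamma$ of its field is a fraction $\theta/\gamma$ of
the focal length $b/\theta$, and its nonlinear terms are of relative order
$m/b=\theta/8\gamma$. The second drops the cubic term in (\ref{taylor}), at a
relative cost $\ell/b=1/\gamma\theta$.

The third approximation is the linearization in hole 1. When the luminosity is
large the flash originates at $\rho\sim\ell\ll\mu$, where one might expect
strong gravity. Indeed, the cutoff of Ref.~\cite{gv} corresponds to
$\rho\sim\mu$. But the energy of hole 1 changes under boosts along the axis
while $\rho$ does not, so their ratio cannot be the criterion.

In the rest frame of hole 1, a Schwarzschild hole of mass $m$ is struck by a
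plane wave whose strain grows at the rate $2/\ell$. This problem has a single
dimensionless parameter, $m/\ell=\theta^2/8$. The emitted wavelength $\ell$ is
much larger than the hole, and the emitted strain at distance $\ell$ is
$O(\theta^2)$. The factor $\gamma^2$ in (\ref{scaling}) is a Doppler factor.
The $n$th order of perturbation theory is thus proportional to $\theta^{2n}$.
It can depend on $\gamma$ only through $b/\ell$, the extent of the region in
which the incident wave is plane.

A scaling symmetry controls that dependence. For $\ell\ll\rho\ll b$, hole 1
also acts as a shock. The map
\begin{equation}
(U,V,\bm x)\to(U,\lambda^2V,\lambda\bm x)
\label{homothety}
\end{equation}
multiplies the metrics of this shock and of the plane wave by $\lambda^2$, up
to a constant shift of $U$ behind the shock. Every octave of $\rho$ is
therefore a copy of one problem, with the same coupling $\theta^2$. Focusing
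does not enlarge the coupling. A frequency band spanning $n\gg1$ Fresnel zones
has strain of order $\theta^2/n$ by (\ref{coulombk}), and it gains only a
factor $\sqrt n$ on the focal line.

Seen from a region $\lambda$ times smaller, the field of an outer octave is
rescaled by (\ref{homothety}). This is Penrose's plane-wave limit
\cite{penrose}: $R_{UiUj}$ is unchanged, and every other curvature component
is reduced by at least $1/\lambda$. Each of the $O(\ln\gamma)$ octaves thus
corrects the tidal field near hole 1 by a relative amount $O(\theta^2)$. Apart
from tides, the outer octaves can only translate and Lorentz transform the
inner region as a whole. That shifts the time and direction of the flash, and
it changes the Doppler factor and the impact parameter by a fraction
$O(\theta^2\ln\gamma)$.

The nonlinear corrections are therefore $O(\theta^2)$ times powers of
$\ln\gamma$, and all three errors vanish as powers of $\gamma$ in the limit
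(\ref{limit}). This estimate is power counting of the kind usual in matched
asymptotic expansions. We have not computed the second order, and we do not
claim a theorem about the nonlinear Einstein equations. As checks, we will
recover the long-wavelength scattering amplitude of a BH, the coefficient of
Ref.~\cite{gv}, D'Eath's forward energy flux and the ZFL.

\medskip
\noindent{\bf{\em III. Results.}}
We begin with the waveform. The two-dimensional Fourier transform of
$8\xi^{-2}e^{2i\phi}\chi=4(\partial_1+i\partial_2)^2K_0(|k|\xi)$ is
$-8\pi(p_1+ip_2)^2/(k^2+p^2)$. Multiplication by $Q$ acts on it as
$-\frac12(\partial_{p_1}^2-\partial_{p_2}^2)$. Setting $\bm p=k\bm q$, we find
that the term of (\ref{F}) linear in $Q$ is $iJ/k$, where
\begin{equation}
J(\bm q)=\frac{8\,(1+q^4e^{4i\alpha})}{(1+q^2)^3}
\label{J}
\end{equation}
and $\alpha$ is the azimuth of $\bm q$. From $|e^{is}-1-is|\le s^2/2$ and
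$\int_0^\infty s^5K_2\,ds=96$,
\begin{equation}
\bigl|\hat F-iJ/k\bigr|\le48/k^2 .
\label{rem}
\end{equation}
At small $k$, the bound $|e^{ikQ}-1|\le\min(2,|k|\xi^2/2)$ gives
$\hat F=O(\ln|k|)$, also uniformly in $\bm q$. Thus $F$ is square integrable
in $\tau$, and it is continuous except for a jump of magnitude $|J|$ at
$\tau=0$.

In the rest frame of hole 1 we have $D=1+q^2$ and $q=\cot(\Theta/2)$, where
$\Theta$ is the scattering angle. The jump in $N$ is then the incident strain
rate $2/\ell$ times
\begin{equation*}
m\left[\sin^2\frac\Theta2+e^{4i\alpha}\,
\frac{\cos^4(\Theta/2)}{\sin^2(\Theta/2)}\right],
\end{equation*}
up to sign. These are the known helicity-reversing and helicity-preserving
amplitudes for long waves \cite{delogi}.

The energy of one flash is distributed in angle as
\begin{equation}
\begin{split}
\frac{dE}{d^2q}&\simeq\mu\theta^2{\cal E}(\bm q),\\
{\cal E}&=\frac1{128\pi}\int|F|^2d\tau=\frac1{256\pi^2}\int|\hat F|^2dk .
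\end{split}
\label{energy}
\end{equation}
By the estimates above, ${\cal E}$ is bounded and continuous. To find its
behavior at large $q$, put $\bm\zeta=|k|^{1/2}\bm\xi$ and
$\bm p=|k|^{1/2}\bm q$, so that $d|k|=2p\,dp/q^2$. The factor
$\chi(p\zeta/q)$ tends to one. For the two signs of $k$, $\hat F$ tends to
\begin{equation*}
\Phi_\pm(\bm p)=\frac4\pi\int\frac{d^2\zeta}{\zeta^2}\,e^{2i\phi}
e^{\mp i\bm p\cdot\bm\zeta}\bigl(e^{\pm iQ(\bm\zeta)}-1\bigr).
\end{equation*}
At large $p$ the integral is governed by the origin and by the saddle point
$\bm\zeta=(p_1,-p_2)$. Each contributes $O(p^{-2})$, with or without $\chi$,
so the limit can be taken inside (\ref{energy}). Hence
$q^2{\cal E}\to g(\alpha)$, where
\begin{equation*}
g(\alpha)=\frac1{128\pi^2}\sum_\pm\int_0^\infty|\Phi_\pm|^2p\,dp
=g(\alpha+\pi).
\end{equation*}
Plancherel's theorem gives
\begin{equation*}
\begin{split}
\int|\Phi_\pm|^2d^2p&=64\int\frac{d^2\zeta}{\zeta^4}\,4\sin^2\frac Q2\\
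&=16\pi\oint|\cos2\phi|\,d\phi=64\pi,
\end{split}
\end{equation*}
and so
\begin{equation}
\oint g\,d\alpha=\frac1\pi .
\label{sumrule}
\end{equation}

Each hole thus radiates a fraction $\theta^2/\pi$ of its energy per $e$-fold
of emission angle. Keeping only $\mu<\rho<b$ reproduces the efficiency
$(\theta^2/2\pi)\ln\theta^{-2}$ of Ref.~\cite{gv}. The full range
$\ell<\rho<b$ gives $E/M\simeq(\theta^2/\pi)\ln\gamma\theta$. This tends to
zero in the limit (\ref{limit}), consistently with our neglect of radiation
reaction.

For the luminosity we measure retarded time from the midpoint between the
holes, where symmetry makes the two flashes simultaneous. Moving the origin by
$\bm b/2$ adds $bw_1/2$ to $u$. Therefore
$u-u_0=(\ell\tau+bq_1/2)/\gamma$ for a constant $u_0$, or
\begin{equation}
\eta\equiv\frac{2\gamma(u-u_0)}{b}=q_1+\frac{2\tau}{\gamma\theta}.
\label{eta}
\end{equation}
We integrate the flux at fixed $\eta$, with $d\Omega=d^2q/\gamma^2$, and use
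(\ref{eta}) to trade $q_1$ for $\tau$. The two flashes together give
\begin{equation*}
L\simeq\frac{\gamma\theta^3}{256\pi}\int dq_2\,d\tau\,
\Bigl|F\Bigl(\tau,\eta-\frac{2\tau}{\gamma\theta},q_2\Bigr)\Bigr|^2 .
\end{equation*}
As $\gamma\theta\to\infty$ this becomes the light curve
\begin{equation}
L(u)\simeq\frac{\gamma\theta^3}{2}\Lambda(\eta),\qquad
\Lambda(\eta)=\int{\cal E}(\eta,q_2)\,dq_2 .
\label{curve}
\end{equation}
Radiation in other directions can only add to it.

Since ${\cal E}$ is bounded and $O(q^{-2})$, the number
$\kappa=\frac12\max\Lambda$ is finite. At large $|\eta|$ the line
$q_1=\eta$ sweeps out half of all azimuths, and (\ref{sumrule}) gives
$\Lambda\simeq1/(2\pi|\eta|)$. The wings of the light curve are therefore
\begin{equation}
L(u)\simeq\frac{\theta^2M}{2\pi|u-u_0|},\qquad
\frac b\gamma\ll|u-u_0|\ll M .
\label{wings}
\end{equation}
When $\gamma\theta^3\gg1$ they cross the Dyson value well inside this range.

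It remains to bound $\kappa$ from below. On the line $q_1=0$, parity in
$\xi_1$ and $\xi_2$ reduces (\ref{F}) to
\begin{equation*}
{\rm Im}\,\hat F=\frac{2k^2}{\pi}\!\int\! d^2\xi\,K_2(|k|\xi)
\cos2\phi\,\cos(kq_2\xi_2)\sin kQ .
\end{equation*}
We use $|\sin s-s|\le|s|^3/6$, together with
$\oint\cos^42\phi\,d\phi=3\pi/4$ and $\int_0^\infty s^7K_2\,ds=3072$. These
give $|{\rm Im}\,\hat F-J/k|\le96/|k|^3$. On this line
$J\ge j\equiv8(1+q_2^2)^{-3}$. Keeping only $|k|>k_0=(96/j)^{1/2}$ in
(\ref{energy}), we obtain
\begin{equation*}
\begin{split}
{\cal E}(0,q_2)&\ge\frac1{128\pi^2}\int_{k_0}^\infty
\Bigl(\frac jk-\frac{96}{k^3}\Bigr)^2dk\\
&=\frac{j^2}{240\pi^2k_0}=\frac{2\,(1+q_2^2)^{-15/2}}{15\sqrt3\,\pi^2}.
\end{split}
\end{equation*}
The integral of $(1+q_2^2)^{-15/2}$ is $2048/3003$, so
\begin{equation}
\kappa\ge\frac{\Lambda(0)}2\ge\frac{2048}{45045\sqrt3\,\pi^2}>\frac1{400}.
\label{kappa}
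\end{equation}
This completes the derivation of (\ref{main}). For example, $\theta=0.1$ and
$\gamma=10^6$ give a leading-order peak above $2.5\,c^5/G$, although only
about $4\%$ of the energy is radiated.

Even in the CM frame, retarded time is defined only up to a supertranslation
$u\to u+T(\bm n)$. The divergence does not rest on a special choice of $T$.
Suppose that $|\nabla T|\le Cb$ across a flash. The region $q\le1$,
$|\tau|\le1$ carries a fixed positive multiple of $\mu\theta^2$, and this
energy arrives within a time of order $(1+C)b/\gamma$. The peak is then at
least a constant times $\gamma\theta^3/(1+C)$. In particular, it diverges for
every origin within a fixed number of impact parameters of the encounter.

The midpoint is not even the most favorable origin. If $u$ is measured from
the event where hole 1 crosses the shock, its flash alone has
$L\simeq\gamma^2\theta^4\int|F|^2d^2q/1024\pi$. Now
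$\int|J|^2d^2q=128\pi/5$. By the triangle inequality, $\int|F|^2d^2q$ is at
least a quarter of this on one side of the jump. At leading order that origin
gives
\begin{equation}
L_{\rm peak}\ge\gamma^2\theta^4/160 .
\end{equation}

Finally we consider the head-on collision, for which $f=-8\mu\ln\rho$. The
remnant swallows both holes and their fields at $\rho\lesssim\mu$. There is
then no flash, and the outgoing Coulomb term in $\psi$ is absent. Radiation at
a small angle $\vartheta$ comes from $\rho\sim8\mu/\vartheta$, where linear
theory gives the leading order in $\vartheta$ \cite{death}. Inserting
(\ref{coulombk}) into (\ref{news}) and putting $s=|\omega|\vartheta\rho$, we
find
\begin{equation*}
|\hat N(\omega)|=8\mu\left|\int_0^\infty\frac{ds}{s}\,J_2(s)\,
\chi\Bigl(\frac{s}{\gamma\vartheta}\Bigr)s^{-8i\mu\omega}\right| ,
\end{equation*}
where $J_2$ is a Bessel function. At $\omega=0$ this equals
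$4\mu\gamma^2\vartheta^2/(1+\gamma^2\vartheta^2)$, in agreement with the ZFL.
The integral is a Mellin transform, so Plancherel's theorem sums all
frequencies:
\begin{equation}
\frac{dE}{d\Omega}=\frac{M}{4\pi}\int_0^\infty\frac{ds}{s}\,J_2^2(s)\,
\chi^2\Bigl(\frac{s}{\gamma\vartheta}\Bigr).
\label{headon}
\end{equation}

Write $\chi^2=1-(1-\chi^2)$. The first term gives $\int J_2^2\,ds/s=1/4$. In
the second we rescale $s$ and use the fact that $sJ_2^2(s)$ is bounded and
oscillates about $1/\pi$. For $\gamma\vartheta\gg1$ it therefore contributes
$-1/(\pi\gamma\vartheta)$ times
\begin{equation*}
\int_0^\infty\frac{1-\chi^2(s)}{s^2}\,ds
=\frac12\int_0^\infty s^3K_1K_2\,ds=\frac{15\pi^2}{128}.
\end{equation*}
Here we integrated by parts with $\chi'=-s^2K_1/2$. Thus
\begin{equation}
\frac{dE}{d\Omega}=\frac{M}{16\pi}\left[1-\frac{15\pi}{32\gamma\vartheta}
+o\Bigl(\frac1{\gamma\vartheta}\Bigr)\right].
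\label{deficit}
\end{equation}

The first term is D'Eath's result. By the second, the energy fraction radiated
into two polar caps of half-angle $\vartheta_0$, with
$1/\gamma\ll\vartheta_0\ll1$, falls short of its limit by
$15\pi\vartheta_0/(128\gamma)$. The ZFL function fitted in
Refs.~\cite{sperhake08,healy} approaches its limit as $\gamma^{-2}\ln\gamma$.
It can have the correct asymptotic form only if an excess at larger angles
cancels this deficit exactly. We have not calculated the contribution of those
angles.

\medskip
\noindent{\bf{\em IV. Conclusions.}}
Simulations of high-energy BH collisions raised the known two-body luminosity
to $10^{-2}c^5/G$ and then to about $10^{-1}c^5/G$, which seemed consistent
with a ceiling at $c^5/G$. We find that distant encounters at much larger
boost have no ceiling. Their peak luminosity grows as $\gamma\theta^3$, while
the expansion parameter $\theta^2$ can be made arbitrarily small. The
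Schwarzschild-radius argument fails because the pulse is beamed. Its core
carries a CM energy of order $\gamma\theta^2m$, but its invariant mass is only
of order $\theta^2m$, spread over a rest-frame size $m/\theta^2$.

These results are perturbative, and the unbounded luminosity concerns holes
that scatter without merging. We have not obtained a new value for the head-on
efficiency. Equation (\ref{deficit}) indicates that future extrapolations of
it should allow for a $1/\gamma$ term. A second-order calculation would test
our error estimate, and simulations of flybys with $\gamma\theta>1$ could look
for the onset of the flashes. The regime $\theta^2\ln\gamma\gtrsim1$, where
the radiated fraction ceases to be small, remains open.

\end{document}
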